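\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Q}{\mathsf Q}
\newcommand{\En}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}_\infty}
\title{Sharp Gaussian tails for two-sided crossing heights of the planar discrete Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\phi$ be the discrete Gaussian free field in $[-N,N]^2\cap\ZZ^2$ with zero boundary condition. Let $H_{n,N}$ be the smallest $a$ for which $\{|\phi|\leq a\}$ crosses the concentric box of radius $n$ from left to right. We prove that, uniformly in $N/2\leq n\leq N$ and $a\geq0$,
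\[
 \log\PP(H_{n,N}>a)=-\tfrac12\kappa_{n,N}\,a^2+O\bigl(\kappa_{n,N}(1+a)\bigr),
\]
where $\kappa_{n,N}$ is the capacity of the segment $\{0\}\times[-n,n]$. Equivalently, $H_{n,N}$ can be coupled to stay within an absolute constant of $|Z|/\sqrt{\kappa_{n,N}}$, with $Z$ standard normal. For $n=N/2$ this removes the logarithm from the tail bound of Fang and Xu and identifies the exact Gaussian constant. For $n=N$ it shows that a band of constant height crosses the whole box, with failure probability $N^{-a^2/\pi+O(1+a)}$ as $N\to\infty$. The upper bound rests on a coupling that gives every high cluster of $|\phi|$ a single sign, at the cost of a bounded change of level, and on a differential inequality for the capacity of a cluster. The lower bound builds a barrier in a thin level set of the equilibrium potential.
\end{abstract}

\tableofcontents

\section{Introduction and results}

The planar discrete Gaussian free field in a box of size $N$ is typically of order $\sqrt{\log N}$, yet some paths cross the box while the field on them stays bounded. Fang and Xu~\cite{FX} proved this by showing that the best bound available to a bulk crossing is tight. Their upper and lower estimates for its tail are of different orders. Is the tail Gaussian, and if so, what fixes its constant?

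We show that it is Gaussian, and that the cheapest way to block every crossing is to raise or lower the field along one straight segment. The resulting formula determines the law of the crossing height up to a bounded shift. It remains valid when the crossing box fills the whole domain.

\subsection{The model and the crossing height}

Write $B(x,r)=\{y\in\ZZ^2:|y-x|_\infty\leq r\}$ and $B_r=B(0,r)$. Fix $N\geq1$ and put $D=B_N$. Let $P_D$ be the simple random walk kernel restricted to $D$, let $\Q=I-P_D$, and let $\phi\sim\mathcal N(0,\Q^{-1})$. Functions on $D$ are extended by zero, and their energy is
\[
 \En(f)=f^{\mathsf T}\Q f=\frac14\sum_{xy}(f(x)-f(y))^2,
\]
the sum running over unordered lattice edges. For $S\subset D$, let $f_S(x)$ be the probability that the walk from $x$ hits $S$ before leaving $D$. This function is the unique minimizer of $\En$ among functions equal to one on $S$, and
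\[
 \capa(S)=\En(f_S)=\ind^{\mathsf T}\Q f_S .
\]

A \emph{path} makes nearest-neighbor steps. A \emph{star path} may also make diagonal steps, and a \emph{star cluster} is a connected component for this adjacency. For $1\leq n\leq N$, define
\[
 H_{n,N}=\min_\gamma\max_{x\in\gamma}|\phi_x|,\qquad
 L=\{0\}\times\{-n,\ldots,n\},\qquad \kappa=\kappa_{n,N}=\capa(L),
\]
where $\gamma$ ranges over paths in $B_n$ from its left side to its right side. The height studied in~\cite{FX} is $H_{n,2n}$, in the same normalization. Throughout, $Z$ is a standard normal variable with distribution function $\Phi$. The letters $c,C$ denote positive absolute constants that may change from line to line.

\subsection{Sharp tails and their consequences}

\begin{theorem}[Sharp tail of the crossing height]\label{thm:main}
There is an absolute constant $C$ such that, for all integers $N\geq1$ and $N/2\leq n\leq N$, and all real $a\geq0$,
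\begin{equation}\label{eq:main}
 \Bigl|\log\PP(H_{n,N}>a)+\tfrac12\kappa_{n,N}\,a^2\Bigr|\leq C\kappa_{n,N}(1+a).
\end{equation}
\end{theorem}

In this range $\kappa_{n,N}\geq c$; see Lemma~\ref{lem:segment}. The error in~\eqref{eq:main} therefore amounts to a bounded change of $a$.

\begin{corollary}[Bounded distance from a half-normal law]\label{cor:halfnormal}
In the same range, $H_{n,N}$ and $Z$ can be coupled so that
\[
 \bigl|H_{n,N}-|Z|/\sqrt{\kappa_{n,N}}\bigr|\leq C\qquad\text{almost surely}.
\]
\end{corollary}
\begin{proof}
For $t\geq0$ we have $ce^{-(t+1)^2/2}\leq\PP(|Z|>t)\leq e^{-t^2/2}$. Let $R\geq1$. Replacing $a$ by $a+R$ increases $\kappa a^2/2$ by at least $\kappa R(1+a)/2$. If $a\geq R$, replacing $a$ by $a-R$ decreases it by at least $\kappa R(1+a)/4$. Since $\kappa\geq c$, a large absolute $R$ gives
\[
 \PP\bigl(|Z|>\sqrt\kappa(a+R)\bigr)\leq\PP(H_{n,N}>a)\leq\PP\bigl(|Z|>\sqrt\kappa(a-R)\bigr)
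\]
for all $a\geq0$. Now use the quantile coupling.
\end{proof}

The capacity can be evaluated at both ends of the range. Let $\mathbf K(m)=\int_0^{\pi/2}(1-m\sin^2t)^{-1/2}\,dt$. Lemma~\ref{lem:values} shows that
\begin{equation}\label{eq:values}
 \lim_{n\to\infty}\kappa_{n,2n}=\kappa_\infty:=\frac{\mathbf K(2-\sqrt2)}{\mathbf K(\sqrt2-1)}=1.082\ldots,
 \qquad \kappa_{N,N}=\frac2\pi\log N+O(1).
\end{equation}

\begin{corollary}[The bulk and the whole box]\label{cor:two}
For every $a\geq0$,
\begin{align}
 \limsup_{n\to\infty}\Bigl|\log\PP(H_{n,2n}>a)+\tfrac12\kappa_\infty a^2\Bigr|&\leq C(1+a),\label{eq:bulk}\\
 \limsup_{N\to\infty}\Bigl|\frac{\log\PP(H_{N,N}>a)}{\log N}+\frac{a^2}\pi\Bigr|&\leq C(1+a).\label{eq:whole}
\end{align}
The quantity $\limsup_n\EE\exp(\eta H_{n,2n}^2)$ is finite for $\eta<\kappa_\infty/2$ and infinite for $\eta>\kappa_\infty/2$. Moreover $\PP(1/3<H_{N,N}\leq C)\to1$.
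\end{corollary}
\begin{proof}
Combine~\eqref{eq:values} with Theorem~\ref{thm:main} and Corollary~\ref{cor:halfnormal}. Only the lower bound $1/3$ needs a further argument, which is the usual path count. Each $\phi_x$ is normal with variance one given the other values, so $|\phi_x|\leq1/3$ has conditional probability less than $4/15$. At most $(2n+1)3^{2n}$ self-avoiding paths of $2n$ steps in $B_n$ start on its left side. Hence $\PP(H_{n,N}\leq1/3)\leq(2n+1)(4/5)^{2n}$.
\end{proof}

The last estimate also shows that the constant in Corollary~\ref{cor:halfnormal} cannot be replaced by a quantity tending to zero. The main tool for the upper bound is the following coupling, which does not refer to any particular crossing event.

\begin{theorem}[One sign on each high cluster]\label{thm:coupling}
There is an absolute constant $M$ with the following property. For all $N\geq1$ and $b\geq2$, one can couple $\phi$ with a copy $\phi'$ so that, on each star cluster of $\{|\phi|>b+M\}$, either $\phi'>b$ throughout or $\phi'<-b$ throughout.
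\end{theorem}

It also controls how far a band penetrates from the boundary.

\begin{corollary}[Reaching the bulk from the boundary]\label{cor:exit}
Let $0\leq n<N$ and $a\geq C$. With probability at least
\[
 1-2\exp\bigl\{-\tfrac12(a-C)^2\capa(B_n)\bigr\},
\]
some path from $D^c$ to $B_n$ has $|\phi|\leq a$ at all of its vertices in $D\setminus B_n$.
\end{corollary}

We do not prove that $H_{n,2n}$ converges in distribution, or that $H_{N,N}$ converges to a constant. We also do not compute the absolute constants in the error terms.

\subsection{Two-sided crossings and one-sided tails}

\paragraph{Two-sided crossings.}
The closest earlier result is~\cite[Theorem 1.1]{FX}, which reads
\[
 \Phi\bigl(-a\sqrt{2/\log2}\bigr)\leq\PP(H_{n,2n}>a)\leq4\exp\bigl\{-2^{-29}a^2/\log(2+a)\bigr\}.
\]
The lower bound there has Gaussian constant $1/\log2=1.44\ldots$, and the upper bound is not Gaussian. By~\eqref{eq:bulk}, the true constant is $\kappa_\infty/2=0.541\ldots$.

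For the whole box, Gao, Nolin and Qian~\cite[Theorem 1.1]{GNQ} obtained crossings at height $C\sqrt{\log\log N}$, with failure probability a power of $1/\log N$. They asked for the order of the threshold. Corollary~\ref{cor:two} shows that it is of constant order, as predicted by Aru, Garban and Sep\'ulveda~\cite{AGS}. The latter authors also conjectured that scalar exit sets are macroscopic, and Corollary~\ref{cor:exit} confirms this for large cutoffs. Fang and Xu report that Gao and coauthors have an independent solution of the bulk problem in preparation. We have not seen it, and it may overlap with these qualitative consequences.

\paragraph{One-sided tails and capacity.}
On cable systems, Drewitz, Pr\'evost and Rodriguez~\cite{DPR1,DPR2} found the exact law of the capacity of an excursion cluster, together with differential formulas in the level. For one-sided arm events of the planar discrete field, Bi, Gao and Li~\cite{BGL} proved Gaussian bounds in the level with unmatched constants. Rodriguez and Zhang~\cite{RZ} treated the massive planar field. They identified the constant as the capacity of a segment, up to a factor $1+o(1)$ in the exponent, by a coarse-graining related to that of Goswami, Rodriguez and Severo~\cite{GRS}. These results do not cover $\{|\phi|>a\}$, whose paths may change sign.

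\paragraph{Sources of the present arguments.}
Two devices in the proof of Theorem~\ref{thm:coupling} come from~\cite{FX}. One is an exploration in which a single high vertex admits an entire cluster. The other is the allocation of independent variables to overlapping $3\times3$ squares. In~\cite{FX} they are applied to loop-soup clusters. We apply them after conditioning on a skeleton at an arbitrary level $b$, which is what preserves the sharp constant. The skeleton is a variant of Lupu's edge-opening rule~\cite{Lupu}, and the Ising description of the signs is that of Lupu and Werner~\cite{LW}. Bounds on entropic repulsion near an interface go back to Schramm and Sheffield~\cite{SS}; see also~\cite{DWW,BGL}. Lemma~\ref{lem:diff} is a discrete inequality modeled on the formulas of~\cite{DPR2}. The lower bound follows the tube strategy of~\cite{GRS,RZ}, with the width of the tube adapted to the equilibrium measure so that the error is only linear in $a$.

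\section{Proof overview and reductions}\label{sec:overview}

We first record the standard inputs, and then state the three estimates that make up Theorem~\ref{thm:main}. From now on $d=N+1-n$. For $S\subset D$, let $\partial S$ be the set of vertices of $\ZZ^2\setminus S$ with a neighbor in $S$. Let $\partial^*S$ be the set of vertices of $D\setminus S$ that are star-adjacent to $S$.

\subsection{Standard inputs}

We use the FKG inequality in the following form~\cite{KR}. Suppose that a density on a product of intervals is a product of positive one-variable factors and of positive two-variable factors $w$ with $\partial_1\partial_2\log w\geq0$. Then it is positively associated. In particular, an increasing reweighting raises it stochastically, and a decreasing one lowers it. This covers a free field with arbitrary boundary values, conditioned to lie in a product of intervals.

By planar duality~\cite[Chapter 2]{Kesten}, $H_{n,N}>a$ holds exactly when a star path in $B_n\cap\{|\phi|>a\}$ joins the top of $B_n$ to its bottom. Basic facts on Green functions, the potential kernel, exit distributions and Harnack's inequality can be found in~\cite{LL}. The next two lemmas are proved in Appendix~\ref{app}.

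\begin{lemma}[The straight segment is optimal]\label{lem:segment}
If $S\subset D$ meets the row $\ZZ\times\{j\}$ for every $|j|\leq n$, then $\capa(S)\geq\kappa$. The function $f_L(i,j)$ is even in $i$ and nonincreasing in $|i|$. Moreover,
\begin{equation}\label{eq:kappa-lower}
 8\kappa\geq\sum_{k=d}^N\frac1k\geq\log\frac{N+1}d,
\end{equation}
and the right side is at least $\log(4/3)$ when $n\geq N/2$.
\end{lemma}

For an integer $r\geq1$, a \emph{circuit around} $B(x,r)$ is a closed path in $B(x,2r)\setminus B(x,r)$ with nonzero winding number about $x$. It meets every path from $B(x,r)$ to the complement of $B(x,2r)$.

\begin{lemma}[Positive circuits]\label{lem:circuit}
Let $\psi$ be the zero-boundary free field on a finite set containing $B(x,2r)$. With probability at least $c$, the set $\{\psi>0\}$ contains a circuit around $B(x,r)$.
\end{lemma}

\subsection{The three estimates}

Assume $N/2\leq n\leq N$. Let $\theta(b)$ be the probability that a star path in $B_n\cap\{\phi>b\}$ joins the top of $B_n$ to its bottom. For an absolute constant $C_1\geq2$, we shall prove
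\begin{align}
 \PP(H_{n,N}>b+M)&\leq2\theta(b),&&b\geq2,\tag{U1}\label{U1}\\
 \theta(b)&\leq C\frac nd\,e^{5b}\exp\bigl\{-\tfrac12\kappa(b-C_1)^2\bigr\},&&b\geq C_1,\tag{U2}\label{U2}\\
 \PP(H_{n,N}>a)&\geq e^{-C\kappa(1+a)}\,\Phi\bigl(-\sqrt\kappa(a+C)\bigr),&&a\geq0.\tag{L}\label{L}
\end{align}

Estimate~\eqref{U1} follows at once from Theorem~\ref{thm:coupling}, duality and the symmetry $\phi'\mapsto-\phi'$. For~\eqref{U2}, we differentiate in $b$ the probability that a cluster has a given shape. The logarithmic derivative is minus an expected flux through the boundary of $D$, and that flux is at least $b-C_1$ times the capacity of the cluster. To avoid summing over all starting vertices, we start from intervals of length $de^{-b}$. Enclosing such an interval by a high circuit costs only $e^{-O(b)}$.

For~\eqref{L}, we work in the set where $f_L\geq1-1/(a+2)$. It contains a chain of $O(\kappa(1+a))$ boxes covering $L$. One Gaussian coordinate lifts the whole set, and each box costs a constant factor.

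\paragraph{Organization.}
Section~\ref{sec:repulsion} proves a repulsion bound needed for both upper estimates. Section~\ref{sec:coupling} constructs the coupling. Section~\ref{sec:upper} proves~\eqref{U2} and Corollary~\ref{cor:exit}. Section~\ref{sec:lower}, which does not use Sections~\ref{sec:repulsion}--\ref{sec:upper}, proves~\eqref{L}.

\section{Repulsion next to a missing vertex}\label{sec:repulsion}

A field conditioned to be positive on a large set is pushed upward. The next lemma says that this effect is bounded next to any vertex outside the set, whatever the shape of the set.

\begin{lemma}[Uniform repulsion bound]\label{lem:repulsion}
Let $V\subset\ZZ^2$ be finite, and let $F'\subset F$ be sets of lattice edges with both ends in $V$. Let $t_x\geq0$ and $M_x\in(0,\infty]$ for $x\in V$. Suppose that $s$ has a density on $\{0<s_x\leq M_x\text{ for all }x\in V\}$ proportional to
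\begin{equation}\label{eq:density}
 \prod_{x\in V}e^{-s_x^2/2-t_xs_x}\prod_{xy\in F}e^{s_xs_y/4}\prod_{xy\in F'}\bigl(1-e^{-s_xs_y/4}\bigr).
\end{equation}
If $u\in V$ is star-adjacent to some $v\in\ZZ^2\setminus V$, then
\[
 \PP(s_u>C_0+t)\leq2e^{-t^2/8},\qquad t\geq0,
\]
where $C_0$ is absolute. In particular $\EE s_u\leq C$.
\end{lemma}
\begin{proof}
We raise the mean of the field until the conditioning becomes likely. An edge of $F'$ contributes the factor $e^z-1$, with $z=s_xs_y/4$. The mixed derivative of its logarithm is $\frac14\frac d{dz}\frac z{1-e^{-z}}\geq0$, so FKG applies. The factors $e^{-t_xs_x}$ and the upper bounds are decreasing, and we may therefore assume $t_x=0$ and $M_x=\infty$.

Let $\Q_F$ be the identity minus one quarter of the adjacency matrix of $(V,F)$, and let $\psi\sim\mathcal N(0,\Q_F^{-1})$. The law of $s$ is that of $\psi$ reweighted by
\[
 \mathsf w(s)=\ind_{\{s>0\}}\prod_{xy\in F'}\bigl(1-e^{-s_xs_y/4}\bigr)\leq1 .
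\]
Let $\mathfrak a$ be the potential kernel of $\ZZ^2$. It vanishes at $0$ and is harmonic elsewhere. It satisfies $\mathfrak a(x)\geq\max\{1,c\log|x|\}$ for $x\neq0$, and $\mathfrak a(u-v)\leq4/\pi<2$. The matrix $\Q_F^{-1}$ is the Green function of a walk that is killed no later than its first visit to $v$. Hence
\[
 \Var\psi_x\leq G_{\ZZ^2\setminus\{v\}}(x,x)=2\mathfrak a(x-v).
\]

Put $\mu_x=\lambda\,\mathfrak a(x-v)$ for $x\in V$, where $\lambda>0$. Then $\Q_F\mu\geq0$, because $\mathfrak a(\cdot-v)$ is nonnegative and harmonic on $V$. Reweighting by the increasing function $\exp(s^{\mathsf T}\Q_F\mu)$ shows that $s$ is dominated by the law of $\mu+\psi$ reweighted by $\mathsf w$.

Set $\Sigma=\sum_{x\neq0}e^{-\lambda^2\mathfrak a(x)/16}$. By the variance bound, $\psi>-\mu/2$ everywhere on $V$ with probability at least $1-\Sigma$. On that event,
\[
 \mathsf w(\mu+\psi)\geq1-\sum_{xy\in F'}e^{-\mu_x\mu_y/16}\geq1-4\Sigma .
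\]
Fix $\lambda$ so large that $\Sigma\leq1/10$. Then $\EE\,\mathsf w(\mu+\psi)\geq1/2$, and
\[
 \PP(s_u>2\lambda+t)\leq2\,\PP(\mu_u+\psi_u>2\lambda+t)\leq2e^{-t^2/8}.\qedhere
\]
\end{proof}

\section{Aligning the signs of high clusters}\label{sec:coupling}

The two fields of Theorem~\ref{thm:coupling} will share a skeleton at level $b$. Given the skeleton, we compare each of them with the same independent Bernoulli variables. Throughout this section $b\geq2$, and we set
\[
 p=1-(9/10)^{1/9},\qquad\varepsilon=p^{21}.
\]
Fix $M\geq C_0$ with $2e^{-(M-C_0)^2/8}\leq\varepsilon$.

\subsection{The skeleton}

Let $A=\{x\in D:|\phi_x|>b\}$, and put $s_x=|\phi_x|-b$ for $x\in A$. Given $\phi$, consider the edges $xy$ whose ends lie in $A$ and have equal signs. Place each such edge in a set $F$ with probability $1-e^{-s_xs_y/4}$, independently. The \emph{skeleton} is $\Xi=(A,F)$, and its connected components are called \emph{cells}. The sign of $\phi$ is constant on each cell, but it is not recorded in $\Xi$.

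The joint density of $(\phi,F)$ is proportional to a product over the lattice edges meeting $D$, with weights
\begin{equation}\label{eq:weights}
 \begin{cases}
 e^{-(s_x^2+s_y^2)/8}\bigl(e^{s_xs_y/4}-1\bigr),&xy\in F,\\
 e^{-(s_x^2+s_y^2)/8},&xy\notin F,\ x,y\in A,\ \phi_x\phi_y>0,\\
 e^{-(\phi_x-\phi_y)^2/8},&\text{otherwise}.
 \end{cases}
\end{equation}
Given $\eta\in\{0,1\}^D$, call a sign assignment on $A$ \emph{$\eta$-aligned} if it is constant on each cell, and constant on $A\cap B(u,1)$ whenever $\eta_u=1$.

\subsection{High vertices are dominated by independent variables}

\begin{lemma}[Exploration given the skeleton]\label{lem:explore}
Conditionally on $\Xi$, the field $\phi$ can be coupled with iid Bernoulli$(\varepsilon)$ variables $(\eta_u)_{u\in D}$ so that every $\eta$-aligned assignment is constant on each star cluster of $\{|\phi|>b+M\}$.
\end{lemma}
\begin{proof}
We sort the cells into groups, using a fixed order of the vertices to make all choices. Open a group with a cell that belongs to no group yet. Call a vertex $u$ \emph{eligible} if it has never been queried, lies in an ungrouped cell, and is star-adjacent to the open group. Query an eligible vertex by asking whether $s_u>M$. If the answer is yes, add its whole cell to the open group. When no vertex is eligible, close the group and open another. Stop when all cells are grouped.

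\emph{Each yes has conditional probability at most $\varepsilon$.}
Fix $\Xi$ and the earlier answers. They determine the next queried vertex $u$ and its cell $V$. Condition further on the values of $\phi$ off $V$ and on the sign on $V$, which we may take to be positive. The earlier answers outside $V$ then impose nothing more. Those inside $V$ were all negative, since $V$ is ungrouped, and so they are upper bounds $s_x\leq M$.

Let $x\in V$. If an edge $xy$ falls in the third case of~\eqref{eq:weights}, then $y\notin V$ and $\phi_y\leq b$. As a function of $s_x$, its weight is proportional to
\[
 e^{-s_x^2/8-s_x(b-\phi_y)/4}.
\]
Thus each of the four edges at $x$ supplies a factor $e^{-s_x^2/8}$, and all linear terms are decreasing. The conditional density of $s|_V$ has the form~\eqref{eq:density}, with both edge sets equal to the set of skeleton edges in $V$. The vertex $u$ is star-adjacent to the open group, which is disjoint from $V$. Lemma~\ref{lem:repulsion} bounds the probability of a yes by $\varepsilon$.

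We may therefore generate each answer from a fresh uniform variable $U$, so that a yes implies $U\leq\varepsilon$. Put $\eta_u=\ind_{\{U\leq\varepsilon\}}$, and use independent Bernoulli$(\varepsilon)$ values at vertices that are never queried. No vertex is queried twice, so $\eta$ is iid. Finally sample $\phi$ from its conditional law given $\Xi$ and the answers. By induction on the added cells, an $\eta$-aligned assignment is constant on each group.

\emph{Each high cluster lies in one group.}
Let $\mathcal C$ be a star cluster of $\{|\phi|>b+M\}$, and consider the earliest group meeting it. Suppose that this group does not contain $\mathcal C$. Then some $u\in\mathcal C$ lies outside the group and is star-adjacent to it. The cell of $u$ was ungrouped when the group was closed, so $u$ had already been queried. The answer was yes, which put that cell into a group. This is a contradiction.
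\end{proof}

\subsection{Independent variables can align the signs}

\begin{lemma}[Alignment given the skeleton]\label{lem:align}
Conditionally on $\Xi$, the field $\phi$ can be coupled with iid Bernoulli$(\varepsilon)$ variables $(\eta_u)_{u\in D}$ so that the sign of $\phi$ is $\eta$-aligned.
\end{lemma}
\begin{proof}
We use twice the following elementary fact. If each variable of a finite binary family equals one with conditional probability at least $q$, given the others, then the family dominates iid Bernoulli$(q)$ variables. Put $r_x=|\phi_x|$.

\emph{Vertices.}
Let $x\in D\setminus A$. Given $\Xi$ and the other field values, $\phi_x$ is normal with some mean $\mu$ and variance one, conditioned to lie in $[-b,b]$. The density of $r_x$ is proportional to $e^{-t^2/2}\cosh(\mu t)$ on $[0,b]$. The second factor is nondecreasing, so $r_x\geq1$ has conditional probability at least $\PP(1\leq|Z|\leq2)>1/10$. On $A$ we always have $r_x\geq1$. Hence, given $\Xi$, there are iid Bernoulli$(1/10)$ variables $\alpha_x$ such that $\alpha_x=1$ implies $r_x\geq1$.

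\emph{Edges.}
Now condition on $\Xi$ and $r$. By~\eqref{eq:weights}, the signs must agree across $F$. For any other edge $xy$ in $D$, the weight of opposite signs divided by the weight of equal signs is
\[
 e^{-r_xr_y/2+s_xs_y/4}\quad\text{if }x,y\in A,\qquad e^{-r_xr_y/2}\quad\text{otherwise}.
\]
Both ratios are at most $e^{-r_xr_y/4}$. The signs thus form a ferromagnetic Ising model without external field, with the edges of $F$ contracted.

Apply the Edwards--Sokal coupling~\cite[Section 1.4]{Grimmett}. It gives a random-cluster configuration with cluster weight two and parameters $p_{xy}\geq1-e^{-r_xr_y/4}$, such that the signs agree across open edges. Given the other edges, $xy$ is open with probability at least $p_{xy}/(2-p_{xy})$. This exceeds $1/10$ when $r_x,r_y\geq1$. We obtain iid Bernoulli$(1/10)$ edge variables $\beta_{xy}$, independent of $(r,\alpha)$, such that for every edge $xy$ in $D$,
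\[
 \alpha_x=\alpha_y=\beta_{xy}=1\quad\Longrightarrow\quad\phi_x\phi_y>0 .
\]

\emph{Squares.}
Extend $\alpha$ and $\beta$ independently to all of $\ZZ^2$. Write each of these variables as the maximum of nine independent Bernoulli$(p)$ variables. A vertex or an edge lies in at most nine squares $B(u,1)$, so we can assign a different copy to each square containing it. Let $\eta_u=1$ when the $21$ copies assigned to the nine vertices and twelve edges of $B(u,1)$ all equal one. These variables are iid Bernoulli$(\varepsilon)$. If $\eta_u=1$, the sign of $\phi$ is constant on the connected set $B(u,1)\cap D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Sample $\Xi$ and an independent iid family $\eta$. Given $(\Xi,\eta)$, sample $\phi$ according to Lemma~\ref{lem:explore} and $\phi'$ according to Lemma~\ref{lem:align}. Both fields have the free-field law. Every star cluster of $\{|\phi|>b+M\}$ lies in $A=\{|\phi'|>b\}$. The sign of $\phi'$ is $\eta$-aligned, and hence constant on that cluster.
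\end{proof}

\section{Cluster capacity and the upper tail}\label{sec:upper}

\subsection{A differential inequality in the level}

The set $I$ in the next lemma will carry the information gathered near the starting points of a cluster. It is separated from $D^c$ by high vertices, so this information does not affect the flux.

\begin{lemma}[Cost of a prescribed cluster]\label{lem:diff}
Let $I,K\subset D$ with $K\neq\varnothing$ and $\partial I\subset K$, and let $Y\subset I\setminus K$. The set $I$ may be empty. Put
\[
 E_b=\{\phi>b\text{ on }K,\ \ \phi\leq b\text{ on }Y\cup\partial^*K\}.
\]
There is an absolute $C_1\geq2$ such that, for $b\geq C_1$,
\[
 \PP(E_b)\leq\PP(E_{C_1})\exp\bigl\{-\tfrac12(b-C_1)^2\capa(K)\bigr\}.
\]
\end{lemma}
\begin{proof}
The event $E_b$ is the translate of $E_0$ by $b\ind$. Differentiating the Gaussian density gives
\begin{equation}\label{eq:flux}
 \frac d{db}\log\PP(E_b)=-\sum_{x\in D}(\Q\ind)(x)\,\EE[\phi_x\mid E_b].
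\end{equation}
The vector $\Q\ind$ is nonnegative and supported on vertices adjacent to $D^c$. None of these lies in $I$, since $\partial I\subset D$. We claim that, for $b\geq0$,
\begin{equation}\label{eq:mean}
 \EE[\phi_x\mid E_b]\geq(b-C_1)f_K(x),\qquad x\in D\setminus I.
\end{equation}
The right side of~\eqref{eq:flux} is then at most $-(b-C_1)\capa(K)$, and integration proves the lemma.

Inequality~\eqref{eq:mean} is clear on $K$. Put $V=D\setminus(I\cup K)$ and $\Gamma=V\cap\partial^*K$. No vertex of $V$ has a neighbor in $I$, so $\partial V\subset K\cup D^c$. Condition on $E_b$ and on the field off $V$. On $V$ we see a free field with boundary values greater than $b$ on $K$ and zero on $D^c$, conditioned to be at most $b$ on $\Gamma$.

By FKG, replacing the boundary values on $K$ by $b$ lowers this field. It then equals $bf_K+\psi$, where $\psi$ is the zero-boundary field on $V$ conditioned on $\psi\leq b(1-f_K)$ on $\Gamma$. Since $b(1-f_K)\geq0$, imposing $\psi\leq0$ on $\Gamma$ lowers it further. Thus
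\[
 \EE[\phi_x\mid E_b]\geq bf_K(x)-v(x),\qquad v(x)=\EE[\psi_x\mid\psi\geq0\text{ on }\Gamma],
\]
where we used the symmetry of the unconditioned field $\psi$.

Conditioning $\psi$ to be positive on all of $V$ only increases its mean. Lemma~\ref{lem:repulsion}, with $F'=\varnothing$, therefore gives $v\leq C$ on $\Gamma$. Each vertex of $\Gamma$ is within two steps of $K$ inside $D$, so $f_K\geq1/16$ there. Both $v$ and $f_K$ are harmonic on $V\setminus\Gamma$, and $v=0$ off $V$. The maximum principle gives $v\leq16Cf_K$ on $V$, which proves~\eqref{eq:mean}.
\end{proof}

For a nonempty $S\subset D$, let $I_b(S)$ be the set of vertices reached from $S$ by paths in $S\cup\{x\in D:\phi_x\leq b\}$. The event that $S$ is \emph{enclosed} is
\[
 \mathcal O_b(S)=\{\partial I_b(S)\subset D\}.
\]
It is increasing in $\phi$. On this event $\phi>b$ on $\partial I_b(S)$, and we let $K_b(S)$ be the union of the star clusters of $\{\phi>b\}$ that meet $\partial I_b(S)$. When $\phi_x>b$, let $\mathcal C_b(x)$ be the star cluster of $x$ in $\{\phi>b\}$.

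\begin{corollary}[Capacity tails]\label{cor:cap}
For $b\geq C_1$ and $t\geq0$, both
\[
 \PP\bigl(\phi_x>b,\ \capa(\mathcal C_b(x))\geq t\bigr)\qquad\text{and}\qquad
 \PP\bigl(\mathcal O_b(S),\ \capa(K_b(S))\geq t\bigr)
\]
are at most $e^{-t(b-C_1)^2/2}$.
\end{corollary}
\begin{proof}
The possible values $(I,K)$ of $(I_b(S),K_b(S))$ on $\mathcal O_b(S)$ do not depend on $b$. For each of them, the event that this value occurs is the event $E_b$ of Lemma~\ref{lem:diff}, with $Y=I\setminus S$. Sum the bound of that lemma over the values with $\capa(K)\geq t$. The events $E_{C_1}$ are disjoint, so their probabilities add to at most one. For $\mathcal C_b(x)$, argue in the same way with $I=Y=\varnothing$.
\end{proof}

\subsection{The crossing estimate}

\begin{proof}[Proof of~\eqref{U2}]
Put $r=\lfloor de^{-b}\rfloor$. Every top--bottom star crossing of $B_n$ has capacity at least $\kappa$, by Lemma~\ref{lem:segment}. If $r=0$, the top side has $2n+1\leq3ne^b/d$ vertices, and the first bound in Corollary~\ref{cor:cap} suffices.

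Suppose that $r\geq1$. Cover the top side by at most $Cne^b/d$ sets $S$, each the intersection of that side with a box $B(x,r)$ centered on it. Note that $B(x,2r)\subset B(x,d-1)\subset D$. Let $\mathcal A_S$ be the increasing event that a top--bottom star crossing $\gamma$ in $\{\phi>b\}$ starts in $S$.

\emph{An enclosed crossing is unlikely.}
Assume $\mathcal A_S\cap\mathcal O_b(S)$. Let $y$ be the first vertex of $\gamma$ outside $S$, and let $y'\in S$ be its predecessor. Since $\phi_y>b$, we have $y\notin I_b(S)$. Either $y\in\partial I_b(S)$, or the step is diagonal and a common neighbor of $y$ and $y'$ lies in $\partial I_b(S)$. In both cases $y\in K_b(S)$, and hence $\gamma\subset K_b(S)$. By FKG and Corollary~\ref{cor:cap},
\begin{equation}\label{eq:enclosed}
 \PP(\mathcal A_S)\,\PP(\mathcal O_b(S))\leq e^{-\kappa(b-C_1)^2/2}.
\end{equation}

\emph{Enclosure is cheap.}
The edges leaving $B(x,j)$ have total conductance $2j+1$. A test function that is constant on square shells therefore gives
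\[
 \capa(B(x,2r))^{-1}\geq\sum_{j=2r}^{d-1}\frac1{2j+1}\geq\frac12\log\frac{2d+1}{4r+1}\geq\frac12\log\frac{2e^b}5\geq\frac b4 .
\]
Thus $g=bf_{B(x,2r)}$ has energy at most $4b$. Let $E$ be the set of functions that exceed $b$ on some circuit around $B(x,r)$. Lemma~\ref{lem:circuit}, the Gaussian shift formula and Cauchy--Schwarz give
\[
 c\leq\PP(\phi+g\in E)=\EE\bigl[\ind_{\{\phi\in E\}}e^{g^{\mathsf T}\Q\phi-\En(g)/2}\bigr]\leq\PP(\phi\in E)^{1/2}e^{\En(g)/2}.
\]
Such a circuit encloses $S$, so $\PP(\mathcal O_b(S))\geq ce^{-4b}$. Insert this in~\eqref{eq:enclosed} and sum over $S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exit}]
Put $b=a-M\geq C_1$. If no path as in the statement exists, planar duality gives a star-connected subset of $\{|\phi|>a\}\setminus B_n$ that meets every path from $B_n$ to $D^c$. By Theorem~\ref{thm:coupling}, the event $\mathcal O_b(B_n)$ then holds for $\phi'$ or for $-\phi'$. On that event, the set $K=K_b(B_n)$ contains $\partial I_b(B_n)$. Hence $f_K=1$ on $B_n$ and $\capa(K)\geq\capa(B_n)$. Apply Corollary~\ref{cor:cap}.
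\end{proof}

\section{A matching lower bound}\label{sec:lower}

Fix $a\geq0$ and $N/2\leq n\leq N$, and put
\[
 \delta=\frac1{a+2},\qquad T=\{f_L\geq1-\delta\},\qquad g=\min\Bigl\{1,\frac{f_L}{1-\delta}\Bigr\}.
\]
Then $L\subset T$, the function $g$ equals one on $T$, and $\En(g)\leq\kappa/(1-\delta)^2$. Let $U$ be the set of vertices of $T$ whose four neighbors all lie in $T$.

\subsection{A chain of boxes in the tube}

The tube $T$ narrows near the ends of $L$, and it may shrink to $L$ itself. The next lemma shows that it can be narrow only where the equilibrium measure is large.

\begin{lemma}[Covering the segment]\label{lem:chain}
There are an integer $m\leq C\kappa(1+a)$, points $x_1,\ldots,x_m\in L$, and integers $0\leq r_i<n/2$ with the following properties. We have $x_{i+1}=x_i+(0,r_i+1)$, the boxes $B(x_i,r_i)$ cover $L$, and $\sum_i(r_i+1)>N$. Whenever $r_i\geq1$, we have $B(x_i,6r_i)\subset U$.
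\end{lemma}
\begin{proof}
For $x\in L$, put $d(x)=\dist(x,D^c)$ and
\[
 \rho(x)=\min\{\dist(x,T^c),\,d(x)/8\}.
\]
This function is $1$-Lipschitz. Let $e=\Q f_L$, which is nonnegative and has total mass $\kappa$. We first show that
\begin{equation}\label{eq:width}
 \frac1{\rho(x)}\leq\frac{Ce(x)}\delta+\frac8{d(x)} .
\end{equation}

It is enough to treat a point $x=(0,j)$ with $r=\dist(x,T^c)\leq d(x)/8$. Put $q=1-f_L\geq0$. Some $y\in B(x,r)$ has $q(y)>\delta$. The monotonicity in Lemma~\ref{lem:segment} gives $q(r,y_2)>\delta$. The function $q$ is harmonic on $[1,4r]\times[j-4r,j+4r]\subset D\setminus L$. By Harnack's inequality, $q\geq c\delta$ on the segment $\{r\}\times[j-r,j+r]$. By the gambler's ruin estimate, the walk from $(1,j)$ reaches this segment before leaving $[1,r]\times[j-r,j+r]$ with probability at least $c/r$. Therefore
\[
 e(x)=\frac14\sum_{|z-x|_1=1}q(z)\geq\frac14q(1,j)\geq\frac{c\delta}r,
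\]
which proves~\eqref{eq:width}. Summing it and using~\eqref{eq:kappa-lower} gives $\sum_{x\in L}1/\rho(x)\leq C\kappa/\delta$.

Now start at $x_1=(0,-n)$, and set $r_i=\lfloor\rho(x_i)/8\rfloor$ and $x_{i+1}=x_i+(0,r_i+1)$. Let $x_m$ be the last of these points in $L$. The runs $\{x_i+(0,k):0\leq k\leq r_i\}$ are disjoint and cover $L$, so $\sum_i(r_i+1)\geq2n+1>N$. For $i<m$, the $i$th run lies in $L$, and $\rho\leq9(r_i+1)$ on it. It thus contributes at least $1/9$ to $\sum_L1/\rho$. This gives $m\leq C\kappa/\delta$.

If $r_i\geq1$, then $B(x_i,8r_i-1)\subset T$, and hence $B(x_i,6r_i)\subset U$. Finally $r_i\leq(N+1)/64<n/2$.
\end{proof}

\subsection{Three independent parts of the field}

By the Markov property, $\phi=\psi+h$, where $\psi$ is the zero-boundary field on $U$, and $h$ is independent of $\psi$ and harmonic on $U$. Define
\[
 X=\frac{g^{\mathsf T}\Q\phi}{\En(g)},\qquad\xi=h-Xg .
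\]
Since $\Q g=0$ on $U$, the variable $X$ is a function of $h$. We have $\Var X=1/\En(g)$ and $\Cov(h_x,X)=\Cov(\phi_x,X)=g(x)\Var X$. Hence $\psi$, $\xi$ and $X$ are independent, and
\begin{equation}\label{eq:split}
 \phi=\psi+\xi+X\qquad\text{on }T.
\end{equation}
Put $W=\bigcup_iB(x_i,2r_i)\subset T$.

\begin{lemma}[Keeping the harmonic part bounded]\label{lem:smallball}
For an absolute $C_2\geq1$, we have $\PP(\max_W|\xi|\leq C_2)\geq e^{-Cm}$.
\end{lemma}
\begin{proof}
We first bound the oscillations of $\xi$, and then center it using a second copy. Let $W_i=B(x_i,2r_i)\cup\{x_{i+1}\}$, omitting $x_{i+1}$ when $i=m$. Put
\[
 O_i=\max_{y\in W_i}|\xi_y-\xi_{x_i}|=\max_{y\in W_i}|h_y-h_{x_i}| .
\]
If $r_i\geq1$, then $W_i=B(x_i,2r_i)$, and Lemma~\ref{lem:osc} gives $\EE O_i\leq C$. If $r_i=0$, the same bound holds because an increment of $h$ along an edge has variance at most that of the increment of $\phi$, which is at most four.

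Some index $k$ has $r_k+1\geq N/m$. Since $G_{B_r}(0,0)=\frac2\pi\log(r+1)+O(1)$,
\[
 \Var\xi_{x_k}\leq\Var h_{x_k}=\Var\phi_{x_k}-\Var\psi_{x_k}\leq C\log(2m).
\]
For a large absolute $R$, each of the $m+1$ events $\{O_i\leq R\}$ and $\{|\xi_{x_k}|\leq Rm\}$ therefore has probability at least $1/2$. They are symmetric convex events. Royen's Gaussian correlation inequality~\cite{Royen} states that such events are positively correlated under any centered Gaussian law. Their intersection thus has probability at least $2^{-m-1}$.

On this intersection, consecutive values $\xi_{x_i}$ differ by at most $R$. The vector $(\lfloor\xi_{x_i}\rfloor)_{i\leq m}$ therefore takes at most $e^{Cm}$ values. On a subevent of probability at least $e^{-Cm}$, it takes one fixed value. If $\xi$ and an independent copy $\xi'$ both lie in this subevent, then $|\xi-\xi'|\leq2R+1$ on $W$. Since $(\xi-\xi')/\sqrt2$ has the law of $\xi$, the lemma follows.
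\end{proof}

\begin{proof}[Proof of~\eqref{L}]
For each $i$ with $r_i\geq1$, require a circuit around $B(x_i,r_i)$ on which $\psi>0$. For each $i$ with $r_i=0$, require $\psi_{x_i}\geq0$. By Lemma~\ref{lem:circuit} and FKG, these requirements hold together with probability at least $c^m$. Require also that $\max_W|\xi|\leq C_2$ and $X>a+C_2$. By~\eqref{eq:split}, we then have $\phi>a$ on all these circuits and single vertices.

A left--right path in $B_n$ meets $L$, and hence some box $B(x_i,r_i)$. If $r_i=0$, it visits $x_i$. If $r_i\geq1$, it starts outside $B(x_i,2r_i)$, because $2r_i<n$, and so it meets the circuit. Thus $H_{n,N}>a$. By independence and Lemma~\ref{lem:smallball},
\[
 \PP(H_{n,N}>a)\geq e^{-Cm}\,\Phi\bigl(-(a+C_2)\sqrt{\En(g)}\bigr).
\]
It remains to use $m\leq C\kappa(1+a)$ and
\[
 (a+C_2)\sqrt{\En(g)}\leq\sqrt\kappa\,(a+C_2)\frac{a+2}{a+1}\leq\sqrt\kappa\,(a+2C_2).\qedhere
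\]
\end{proof}

\begin{proof}[Completion of the main theorem]
By Lemma~\ref{lem:segment}, $\kappa\geq c$ and $\log(n/d)\leq8\kappa$. For $a\geq M+C_1$, estimates~\eqref{U1} and~\eqref{U2} with $b=a-M$ give
\[
 \log\PP(H_{n,N}>a)\leq C+8\kappa+5a-\tfrac12\kappa(a-M-C_1)^2\leq-\tfrac12\kappa a^2+C\kappa(1+a).
\]
For smaller $a$, the last expression is nonnegative once $C$ is large. The opposite inequality follows from~\eqref{L} and the bound $\Phi(-t)\geq ce^{-(t+1)^2/2}$ for $t\geq0$.
\end{proof}

\appendix

\section{Random walk and capacity calculations}\label{app}

The facts collected here are classical in nature. We include their proofs in the normalization used above.

\subsection{The capacity of the segment}

\begin{proof}[Proof of Lemma~\ref{lem:segment}]
We use discrete Steiner symmetrization; compare~\cite[Chapter X]{HLP}. Given $f\geq0$ on $D$, form $f^*$ by placing the values of each row, in decreasing order, at the positions $0,1,-1,2,-2,\ldots$. Then $f^*$ is supported in $D$. Since $\En(f)=\sum_xf(x)^2-\frac12\sum_{xy}f(x)f(y)$, it suffices to show that the last sum does not decrease in order to conclude that $\En(f^*)\leq\En(f)$.

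For the vertical edges, this is the usual rearrangement inequality. For the horizontal edges, decompose a row into its level sets. If $\varnothing\neq A\subset B\subset\ZZ$ are finite, the number of adjacent ordered pairs in $A\times B$ is at most
\[
 2|A|-2+\min\{2,|B|-|A|\},
\]
as one sees by considering the points $\min A-1$ and $\max A+1$. The rearranged sets attain this bound, which proves the claim.

If $S$ meets every row with $|j|\leq n$, then $f_S^*=1$ on $L$, so $\capa(S)\geq\kappa$. Uniqueness of the minimizer gives $f_L^*=f_L$. Together with reflection symmetry, this proves the monotonicity.

For $d\leq k\leq N$, follow the path from $(0,N+1-k)\in L$ rightward to $(k,N+1-k)$ and then upward to $(k,N+1)\notin D$. These paths are disjoint, the $k$th has $2k$ edges, and $f_L$ drops by one along each. By Cauchy--Schwarz, the $k$th path carries energy at least $1/(8k)$. This gives~\eqref{eq:kappa-lower}. If $n\geq N/2$, then $d\leq N/2+1$ and $(N+1)/d\geq4/3$.
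\end{proof}

\begin{lemma}[The two limiting values]\label{lem:values}
The asymptotics~\eqref{eq:values} hold.
\end{lemma}
\begin{proof}
\emph{The bulk.}
Let $\Lambda(t)$ be the Dirichlet capacity of the slit $\{0\}\times[-1,1]$ in the square $(-t,t)^2$. Cut each lattice square along a diagonal. The piecewise affine extension of $f_L$ has Dirichlet integral $4\kappa_{n,2n}$, so $4\kappa_{n,2n}\geq\Lambda(2+1/n)$. Sampling smooth near-minimizers gives $\limsup_n4\kappa_{n,2n}\leq\Lambda(2)$. Since $\Lambda$ is continuous, $\kappa_{n,2n}\to\Lambda(2)/4$.

By symmetry, $\Lambda(2)/4$ is the conductance of the square $[0,2]^2$ between $\{0\}\times[0,1]$ and the union of its top and right sides. Map this square conformally onto the unit disk, respecting its symmetries. The points $(0,1),(0,0),(2,0),(0,2)$ go to $-1,e^{-3\pi i/4},e^{-\pi i/4},e^{3\pi i/4}$. A M\"obius map sends these to $0,\tau,1,\infty$, where $\tau=\sqrt2\tan(\pi/8)=2-\sqrt2$. The Schwarz--Christoffel formula gives the conductance $\mathbf K(\tau)/\mathbf K(1-\tau)$.

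\emph{The whole box.}
When $n=N$, the segment splits $D$ into two rectangles. Put $\ell=2N+2$ and $\vartheta_k=\pi k/\ell$, and define $\beta_k>0$ by $\cosh\beta_k=2-\cos\vartheta_k$. Separation of variables gives, for $0\leq i\leq N+1$,
\[
 f_L(i,j)=\frac2\ell\sum_{k<\ell,\ k\text{ odd}}\cot\frac{\vartheta_k}2\,\sin\bigl(\vartheta_k(j+N+1)\bigr)\frac{\sinh\beta_k(N+1-i)}{\sinh\beta_k(N+1)} .
\]
Summing the flux out of $L$, we find
\[
 \kappa_{N,N}=\frac12+\frac12\sum_{|j|\leq N}\bigl(1-f_L(1,j)\bigr)
 =\frac12+\frac1\ell\sum_{k<\ell,\ k\text{ odd}}\cot^2\frac{\vartheta_k}2\Bigl(1-\frac{\sinh\beta_kN}{\sinh\beta_k(N+1)}\Bigr).
\]
The last bracket is $\vartheta_k\{1+O(\vartheta_k+e^{-ck})\}$, and $\cot^2(\vartheta_k/2)=4/\vartheta_k^2+O(1)$. The $k$th term therefore contributes $4/(\pi k)+O(\ell^{-1}+e^{-ck})$. The total is $\frac2\pi\log N+O(1)$.
\end{proof}

\subsection{Circuits and harmonic oscillations}

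\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
The argument is standard; compare~\cite{BGL}. By~\cite[Theorem 1]{Lupu}, the field $\psi$ can be coupled with the random-walk loop soup of intensity $1/2$ in its domain so that its sign is constant on every loop. The loop measure gives weight $t^{-1}4^{-t}$ to a rooted loop of length $t$. By sign symmetry, it suffices to show that the circuits around $B(x,r)$ have mass at least $c$.

For bounded $r$, use the loop along the sides of $B(x,2r)$. For large $r$, take roots in the middle third of the annulus and even lengths $t\in[r^2,2r^2]$. There are at least $cr^4$ choices. For each of them, the return probability divided by $t$ is at least $cr^{-4}$. By the invariance principle for bridges, the bridge stays in the annulus and winds once with probability at least $c$.
\end{proof}

\begin{lemma}[Oscillation of the harmonic part]\label{lem:osc}
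Let $U\subset D$ and $h=\EE[\phi\mid\phi|_{D\setminus U}]$. If $r\geq1$ and $B(x,6r)\subset U$, then
\[
 \EE\max_{y\in B(x,2r)}|h_y-h_x|\leq C .
\]
\end{lemma}
\begin{proof}
For $z\in B(x,4r)$, let $\nu_z$ be the average of the exit distributions from the boxes $B(x,s)$, $5r\leq s<6r$, for the walk started at $z$. Each exit distribution is bounded by $C/r$, and their supports are disjoint. Thus $\nu_z\leq C/r^2$, it is supported in $B(x,6r)$, and $h_z=\nu_z^{\mathsf T}h$.

The vector $\nu=\nu_z-\nu_x$ has sum zero and satisfies $\|\nu\|_2^2\leq C/r^2$. The Poincar\'e inequality in $B(x,6r)$ gives
\[
 \Var(h_z-h_x)\leq\Var(\nu^{\mathsf T}\phi)=\sup_{f\neq0}\frac{(\nu^{\mathsf T}f)^2}{\En(f)}\leq Cr^2\|\nu\|_2^2\leq C .
\]
The same averaging over $3r\leq s<4r$ shows that
\[
 \max_{y\in B(x,2r)}|h_y-h_x|\leq\frac C{r^2}\sum_{z\in B(x,4r)}|h_z-h_x| .
\]
Taking expectations proves the lemma.
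\end{proof}

\end{document}
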